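\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Spa{Spa}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\Res{Res}
\renewcommand{\phi}{\varphi}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ubb}{\mathbb{U}}
\newcommand{\Dfrak}{\mathfrak{D}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wa}{\mathrm{wa}}
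\newcommand{\adm}{\mathrm{adm}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}
\title[Crystalline families and the fundamental exact sequence]{Families of crystalline representations\\ and the fundamental exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hellmann's theorem that families of crystalline representations form an open substack of the stack of filtered $\phi$-modules. The proof perturbs the fundamental exact sequence and works for all Hodge--Tate weights. Further we show that the image of the period morphism of Pappas and Rapoport is the whole weakly admissible locus.
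\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Colmez and Fontaine \cite{CF}, the functor $D_\cris$ identifies crystalline representations with weakly admissible filtered $\phi$-modules. This fails when the coefficients vary over an adic space. In Chenevier's example (see \cite{KL}), the module of rank one with $\Phi=T$ on the circle $|T|=1$ is weakly admissible, but it defines no Galois character at the Gauss point. The main theorem of Hellmann's paper \cite{He1} says that the correspondence survives over an open substack which contains all weakly admissible rigid points.

Hellmann's proof has four stages. He turns a family of filtered $\phi$-modules into a vector bundle on the open unit disc. He finds Kisin lattices in it by extending a theorem of Kedlaya and Liu \cite{KL} on the relative Robba ring. He then cuts out the locus where the associated \'etale $\phi$-module comes from a representation of the Galois group of a Kummer tower, and finally extends this representation to the full Galois group. Hartl and Hellmann \cite{HH} follow this route for semi-stable representations of arbitrary weights; they also correct the last section of \cite{He1} and change the definition of a crystalline family. Related results for $(\phi,\Gamma)$-modules are in \cite{He2}, while \cite{BeCo} and \cite{Ki2} start from a given family of Galois representations. We use none of these results on families. Our input from $p$-adic Hodge theory concerns coefficients in finite extensions of $\Q_p$ only.

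Here are the statements. Let $K$ be a finite extension of $\Q_p$, let $\nu$ be a dominant cocharacter of $\Res_{K/\Q_p}\GL_d$ with reflex field $E$, and let $\Dfrak_\nu$ be the stack of filtered $\phi$-modules of type $\nu$ on adic spaces locally of finite type over $E$. The first two theorems concern the substacks that occur in the main one.

\begin{theo}\label{thmwa}
The weakly admissible families form an open substack $\Dfrak_\nu^\wa$ of $\Dfrak_\nu$.
\end{theo}

As in \cite{He1}, call $\nu$ \emph{minuscule} if its weights lie in $\{0,1\}$. In this case Pappas and Rapoport \cite{PR} define a formal stack $\widehat{\Ccal}_{K,\nu}$ of Kisin modules and a period morphism $\Pi$ to $\Dfrak_\nu$, and Hellmann defines the substack $\Dfrak_\nu^{\rm int}$ of families which locally have a Kisin lattice. His second theorem is that $\Dfrak_\nu^{\rm int}$ is open in $\Dfrak_\nu^\wa$ and is the image of $\Pi$. He asks whether the two stacks coincide. They do.

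\begin{theo}\label{thmint}
Let $\nu$ be minuscule. Then $\Dfrak_\nu^{\rm int}=\Dfrak_\nu^\wa$. A family $D\in\Dfrak_\nu(X)$ lies in this substack if and only if there are an \'etale covering $(U_i\to X)$, formal models $\mathcal U_i$ of the $U_i$, and $\Mfrak_i\in\widehat{\Ccal}_{K,\nu}(\mathcal U_i)$ with $\Pi(\Mfrak_i)\cong D|_{U_i}$.
\end{theo}

We keep the definition of \cite{He1}: a \emph{family of crystalline representations} on $X$ is a vector bundle $\Ecal$ of rank $d$ with a continuous action of $G_K$, such that $D_\cris(\Ecal)=(\Ecal\hot B_\cris)^{G_K}$ is locally on $X$ free of rank $d$ over $\Ocal_X\otimes K_0$. It has \emph{Hodge--Tate weights $\nu$} if the filtration on $D_\cris(\Ecal)\otimes_{K_0}K$ is of type $\nu$. The space $X$ need not be reduced.

\begin{theo}\label{thmmain}
For every $\nu$, the functor $D_\cris$ identifies the groupoid of families of crystalline representations with Hodge--Tate weights $\nu$ with an open substack $\Dfrak_\nu^\adm$ of $\Dfrak_\nu^\wa$, and $\Dfrak_\nu^\adm(F)=\Dfrak_\nu^\wa(F)$ for all finite extensions $F$ of $E$. In particular, if $\nu$ is minuscule, this groupoid is an open substack of $\Dfrak_\nu^{\rm int}$.
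\end{theo}

The idea of the proof is as follows. The space $V_\cris(D)$ is the kernel of a map of Banach modules which depends linearly on the matrices describing $D$. At a point where $D$ comes from a Galois representation, the fundamental exact sequence provides a right inverse of this map. By a geometric series, a right inverse then exists in a neighbourhood, and so the periods spread out. For Theorem \ref{thmint} we show that a Kisin lattice is guaranteed by finitely many algebraic equations and inequalities. Model completeness of algebraically closed valued fields then carries Kisin's theorem from rigid points to all points.

Two definitions of \cite{He1} have to be made precise, since otherwise the theorems there are false. Weak admissibility at a point $x$ must be tested over an algebraic closure of $k(x)$ (Remark \ref{remgeom}). And ``locally'' in the definition of $\Dfrak_\nu^{\rm int}$ must refer to the fpqc-topology, as it does in the description of the image of $\Pi$ in \cite{HH}: with open coverings one does not obtain a stack (Example \ref{explopen}). The preprint version of \cite{He2} announces a family of $\phi$-modules that is \'etale at all rigid points without being \'etale; there lattices are required on an open covering.

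Several ideas are borrowed. The Grassmannian in Section 3 is Hellmann's; we only replace proper maps of adic spaces by a lemma on polynomials. Approximating a trivialization at one point and correcting it nearby is the strategy of \cite{KL}, which we apply to a linear problem. Finite truncations of the Frobenius iteration appear in the work of Genestier and Lafforgue \cite{GL}, and Lemma \ref{lemZ}(iii) is in the spirit of the smoothness results of \cite{Ki2} and \cite{Wa}. Passing from rigid points to all points by model theory goes back to Huber \cite{Hu}. The determinant argument in Proposition \ref{propuniv} is modelled on Fontaine's \cite{Fo}.

Section 2 collects the results we quote. Sections 3, 4 and 5 prove Theorems \ref{thmwa}, \ref{thmint} and \ref{thmmain}. Section 5 uses Section 4 only for the last sentence of Theorem \ref{thmmain}.

\section{Preliminaries}

Let $K_0$ be the maximal unramified subfield of $K$, with ring of integers $W$ and Frobenius $\phi$. Put $e=[K:K_0]$ and $f=[K_0:\Q_p]$. Fix a uniformizer $\pi$ of $K$ with minimal polynomial $E(u)\in W[u]$. Unadorned tensor products are over $\Q_p$ or $\Z_p$.

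\subsection{Banach spaces}
A Banach space over a finite extension of $\Q_p$ has an orthonormal basis for an equivalent norm, and its closed subspaces have closed complements \cite[\S1]{Se}. Hence continuous surjections have continuous linear sections.

For a Banach $E$-algebra $A$ and a Banach space $H$ over $E$ put $H_A=A\hot_EH$; spaces over $\Q_p$ are tacitly tensored with $E$. Expanding in a basis of $A$, we may view elements of $H_A$ as null sequences in $H$. Thus $H\mapsto H_A$ preserves injections and commutes with the joint kernel of any set of continuous linear maps.

By an \emph{operator} $H_A\to H'_A$ we mean an element of $A\hot_E\Lcal(H,H')$, where $\Lcal$ denotes the Banach space of continuous linear maps. Operators can be composed and can be specialized along $A\to A'$. An operator is determined by the map it induces.

\subsection{Some $p$-adic Hodge theory}
It is convenient to use Colmez's Banach algebra $B^+=B_{\max}^+$ and $B=B^+[1/t]$. We quote the following from \cite[III.2, III.3]{Co}; the third item is Lemme III.3.4.
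\begin{itemize}
\item[(P1)] There are continuous maps $B_\cris^+\subset B^+$, $\phi:B^+\to B_\cris^+$ and $B^+\to B_\dR^+/t^n$. The group $G_K$ acts continuously on $B^+$, and $B^{G_K}=K_0$.
\item[(P2)] The map $(1-\phi,\pr):B\to B\oplus B_\dR/B_\dR^+$ is surjective with kernel $\Q_p$.
\item[(P3)] If $x\in B^+$ and $\phi^j(x)\in tB_\dR^+$ for all $j\geq0$, then $x\in tB^+$.
\end{itemize}
For representations $V$ with coefficients in a finite extension of $\Q_p$ we use the basic facts of \cite{Fo}: one has $\dim_{K_0}D_\cris(V)\leq\dim_{\Q_p}V$; in the case of equality the comparison map is a filtered isomorphism and $D_\cris(V)$ is weakly admissible; and a crystalline character whose Hodge--Tate weights are all zero is unramified. Conversely, every weakly admissible filtered $\phi$-module is of the form $D_\cris(V)$ with $V$ crystalline \cite[Theorem A]{CF}.

Put $B_A=B_A^+[1/t]$, $B_{\cris,A}=(B_\cris^+)_A[1/t]$ and $B_{\dR,A}^+=\varprojlim(B_\dR^+/t^n)_A$. Filtrations are induced by the powers of $t$ in $B_{\dR,A}^+[1/t]$. By Tate's acyclicity theorem, $A\mapsto B_{\cris,A}$ is a sheaf on affinoids. It is the sheaf $\Ocal_X\hot B_\cris$ of \cite[\S8]{He1}. (There the coefficients are tensored with $A_{\inf}$ and completed for the weak topology before divided powers are added. This makes no difference, as a generator of $\ker\theta$ is nilpotent modulo $p^n$ in the divided power envelope.)

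\begin{lem}\label{lemreg}
Let $A$ be a Banach $E$-algebra and $n\geq0$.\\
{\rm (i)} Let $b\in\GL_d(A\otimes K_0)$ and $v\in B_A^d$. If $v$ has entries in $t^{-n}B_{\dR,A}^+$ and $v-b\phi(v)$ has entries in $t^{-n}B_A^+$, then $v$ has entries in $t^{-n}B_A^+$.\\
{\rm (ii)} The map $(1-\phi,\pr):t^{-n}B^+\to t^{-n}B^+\oplus t^{-n}B_\dR^+/B_\dR^+$ has a continuous linear section.\\
{\rm (iii)} We have $B_A^{\phi=1}\cap B_{\dR,A}^+=A$ and $B_A^{G_K}=B_{\cris,A}^{G_K}=A\otimes K_0$.
\end{lem}
\begin{proof}
By (P3) and induction, for $m\geq n$ the subspace $t^{-n}B^+$ of $t^{-m}B^+$ is cut out by the closed conditions $\phi^j(x)\in t^{-n}B_\dR^+$, $j\geq0$. So it is closed, and the same description holds with coefficients in $A$. In (i) put $w=v-b\phi(v)$. The conditions then follow by induction on $j$ from $\phi^{j+1}(v)=\phi^j(b)^{-1}\phi^j(v-w)$. By (P2) and (i) the map in (ii) is surjective. Part (iii) follows from (P1) and (P2) by taking joint kernels.
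\end{proof}

\subsection{Adic spaces}
All spaces $X$ are locally of finite type over $E$, and $\Spa A$ means $\Spa(A,A^\circ)$. A point $x$ has a valued residue field $k(x)$ with valuation ring $k(x)^+$, and it is \emph{rigid} if $k(x)$ is finite over $E$. The completion $\widehat{k(x)}$ is a Banach algebra for the associated absolute value of rank one. If $|a(x)|\leq1$, then $|a|\leq1$ in a neighbourhood of $x$.

We also use Robinson's theorem \cite{Ro}: if $C\subset C'$ is an extension of non-trivially valued algebraically closed fields, with valuations of any rank, then a first order sentence in the language of valued fields with parameters in $C$ holds in $C$ if and only if it holds in $C'$.

\section{Families of filtered $\phi$-modules}

\subsection{Stacks of filtered $\phi$-modules}
An object $D$ of $\Dfrak_\nu(X)$ is a locally free $\Ocal_X\otimes K_0$-module of rank $d$, with a $\phi$-linear automorphism $\Phi$ and a filtration $\Fcal^\bullet$ of type $\nu$ on $D_K=D\otimes_{K_0}K$. Locally on $X$ we may assume that
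\begin{equation}\label{frame}
X=\Spa A,\qquad D=(A\otimes K_0)^d,\qquad \Phi=b\phi,\qquad \Fcal^\bullet=g^{-1}\Fcal_\nu^\bullet,
\end{equation}
with $b\in\GL_d(A\otimes K_0)$ and $g\in\GL_d(A\otimes K)$. Here $\Fcal_\nu^i$ is the sum of the weight spaces of $\nu$ of weight at least $i$ in $(E\otimes K)^d$.

\begin{defn}
Let $D$ be a filtered $\phi$-module over an algebraically closed valued field $C\supset E$. For a $\Phi$-stable $C\otimes K_0$-submodule $D'$ put $h(D')=\sum_i i\dim_C\gr^iD'_K$. We call $D$ \emph{weakly admissible} if
\[|{\det}_C(\Phi|D')|^e\leq|p|^{h(D')}\]
for all $D'$, with equality for $D'=D$. For $D\in\Dfrak_\nu(X)$, let $X^\wa$ be the set of points $x$ such that the fibre of $D$ over an algebraic closure of $k(x)$ is weakly admissible.
\end{defn}

At rigid points this is the usual notion. The proof below shows that the choice of an extension of the valuation is irrelevant.

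\begin{rem}\label{remgeom}
In \cite[\S3]{He1} only submodules defined over $k(x)$ are tested, and this is stated to be insensitive to field extensions. At points of higher rank it is not. Take $K=\Q_p$, the trivial filtration, and $\Phi$ with characteristic polynomial $z^2+Tz+1$ on the affine line. Let $x$ be the rank two specialization of the Gauss point at which $|T|>1$. The polynomial is irreducible over $k(x)$, so there are no proper submodules. But every neighbourhood of $x$ contains rigid points with $|T|>1$, and these are not weakly admissible.
\end{rem}

\subsection{The weakly admissible locus}

\begin{lem}\label{lemzeros}
Let $X=\Spa A$ and let $I\subset A[z]$ be an ideal containing a monic polynomial $\chi$. Let $X_I$ be the set of $x$ such that all zeros of $I$ in an algebraic closure of $k(x)$ satisfy $|z|\leq1$. Then $X_I$ is open, its formation commutes with base change, and $X_I=X$ if $X_I$ contains all rigid points.
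\end{lem}
\begin{proof}
A point $x$ lies in $X_I$ if and only if the monic generator $q$ of $Ik(x)[z]$ has coefficients in $k(x)^+$. This gives compatibility with base change. Let $x\in X_I$ and $n=\deg\chi$. Lift $z^{n-\deg q}q-\chi(x)$, which has degree less than $n$, to an element of $I\Ocal(U)[z]$ for a neighbourhood $U$ of $x$, and let $r$ be its remainder modulo $\chi$. Then $\chi+r$ is a monic element of $I\Ocal(U)[z]$. Its coefficients are bounded by $1$ at $x$, hence near $x$. So $X_I$ is open.

If $X_I$ contains all rigid points, then $z$ is power bounded in the finite $A$-algebra $A[z]/I$. Hence it is integral over $A^\circ$ \cite[6.3.4]{BGR}, and $X_I=X$.
\end{proof}

Theorem \ref{thmwa} is contained in the following statement.

\begin{prop}\label{propwa}
The set $X^\wa$ is open, its formation commutes with base change, and $X^\wa=X$ if $X^\wa$ contains all rigid points.
\end{prop}
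\begin{proof}
Let $X=\Spa A$. The equality for $D'=D$ says that a certain unit of $A$ and its inverse are bounded by $1$. This is a condition of the form $x\in X_I$.

For $m\in\Z$ let $Y_m$ be the projective $A$-scheme of $A$-direct summands $D'\subset D$ which are stable under $K_0$ and $\Phi$ and satisfy $h(D')\geq m$. It is closed in a finite union of Grassmannians, because $\dim(D'_K\cap\Fcal^i)$ is upper semi-continuous. The function $p^{-m}\det(\Phi|D')^e$ defines a proper map $Y_m\to\Spec A[z]$. Its image is the zero set of $I_m=\ker(A[z]\to\Gamma(Y_m,\Ocal))$, and $I_m$ contains a monic polynomial since $\Gamma(Y_m,\Ocal)$ is finite over $A$. The inequalities for all $D'$ hold at $x$ if and only if $x\in X_{I_m}$ for each of the finitely many possible values $m$ of $h$. Now apply Lemma \ref{lemzeros}.
\end{proof}

\section{The period morphism}

In this section $\nu$ is minuscule, so that a filtration is given by $\Fcal^1$.

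\subsection{Kisin matrices}
Let $R$ be a flat, $p$-adically complete $\Ocal_E$-algebra, and extend $\phi$ to $(R\otimes W)[[u]]$ by $\phi(u)=u^p$. A \emph{Kisin matrix} over $R$ is a $d\times d$ matrix $P$ over this ring such that $PP^*=E(u)$ for some such matrix $P^*$. It defines a free Kisin module $\Mfrak$ of height one with Frobenius $P\phi$. Put $P_0=P(0)$. The limit
\[Y=\lim_m P\phi(P)\cdots\phi^m(P)\,\phi^m(P_0)^{-1}\cdots\phi(P_0)^{-1}P_0^{-1}\]
converges on the open unit disc $\Ubb$, and it is the unique solution of $Y(0)=1$, $YP_0=P\phi(Y)$. In these terms the period morphism of \cite[5.b]{PR} is
\begin{equation}\label{Pi}
\Pi(P)=\big(\Phi=P_0\phi,\ \Fcal^1=\ker Y(\pi)\big),\qquad Y(\pi)=P(\pi)Z(P)P_0^{-1}.
\end{equation}
Here $Z(P)=\phi(Y)(\pi)$ is the limit of the matrices
\[Z_m(P)=a_1\cdots a_m\,c_m^{-1}\cdots c_1^{-1},\qquad a_i=\phi^i(P)(\pi),\quad c_i=\phi^i(P_0).\]
The substack $\widehat{\Ccal}_{K,\nu}$ is defined by a flat closure \cite[3.d]{PR}. As $R$ is flat, $\Mfrak$ belongs to it if and only if $\Pi(P)$ has type $\nu$.

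To $D\in\Dfrak_\nu(X)$ one attaches a vector bundle $\Mcal(D)$ on $X\times\Ubb$ by modifying $D\otimes\Ocal$ along the divisors $\phi^m(E(u))=0$, $m\geq0$. Along $E(u)=0$ one adjoins $E(u)^{-1}\Fcal^1$. The other modifications are determined by requiring that $\Phi$ be an isomorphism away from $E(u)=0$. By definition, $D\in\Dfrak_\nu^{\rm int}(X)$ if $\Mcal(D)$ comes, fpqc-locally on $X$, from a free $\phi$-module of height one over $\Ocal^+(X\times\Ubb)$, which we call a \emph{Kisin lattice}.

The module $\Mfrak$ gives a Kisin lattice for $\Pi(P)$. Indeed, $Y$ is invertible near $u=0$. By $YP_0=P\phi(Y)$ it is therefore invertible off the above divisors, and along $E(u)=0$ it is $P$ times an invertible matrix. So $Y^{-1}$ identifies $\Mfrak\otimes\Ocal$ with $\Mcal(\Pi(P))$, first along $E(u)=0$, and then everywhere by applying $\phi$.

\begin{theo}[Kisin]\label{kisin}
Let $F$ be a finite extension of $E$ and $D\in\Dfrak_\nu(F)$. Then $D$ is weakly admissible if and only if it has a Kisin lattice, if and only if $D\cong\Pi(P)$ for a Kisin matrix $P$ over $\Ocal_F$.
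\end{theo}

Without coefficients this is \cite[1.3.8, 1.3.13, 2.2.2]{Ki1}, where $\Pi$ is shown to be an equivalence on isogeny categories. With coefficients, $F$ therefore acts on $\Mfrak[1/p]$. The reflexive hull of $\Ocal_F\Mfrak$ is again of height one, and it is free over the regular two-dimensional semi-local ring $(\Ocal_F\otimes W)[[u]]$.

\begin{lem}\label{lemZ}
Let $P$ be a Kisin matrix over $R$ and put $\Gamma_j=1+p^j\Mat_d(R\otimes\Ocal_K)$.\\
{\rm (i)} The matrix $Z(P)$ is invertible, and $Z(P)Z_n(P)^{-1}\in\Gamma_2$ for an integer $n$ that depends only on $p$ and $e$.\\
{\rm (ii)} If $P'\equiv P \bmod p^ju^{2e}$ is another Kisin matrix, then $Z(P)Z(P')^{-1}\in\Gamma_{j+3}$.\\
{\rm (iii)} For every $z\in\Gamma_2Z(P)$ there is a Kisin matrix $P'$ with $P'(0)=P(0)$ and $P'(\pi)Z(P')=P(\pi)z$.
\end{lem}
\begin{proof}
For $i\geq1$ the elements $\phi^i(E(u))(\pi)$ and $\phi^i(E(0))$ are $p$ times a unit. So $pa_i^{-1}$ and $pc_i^{-1}$ are integral.

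(i) Since $a_m\equiv c_m\bmod\pi^{p^m}$, the matrices
\begin{align*}
Z_m-Z_{m-1}&=a_1\cdots a_{m-1}(a_m-c_m)c_m^{-1}\cdots c_1^{-1},\\
Z_m^{-1}-Z_{m-1}^{-1}&=c_1\cdots c_{m-1}(c_m-a_m)a_m^{-1}\cdots a_1^{-1}
\end{align*}
lie in $\pi^{p^m-em}\Mat_d(R\otimes\Ocal_K)$. Hence $Z_m$ and $Z_m^{-1}$ are bounded and converge, uniformly in $P$ and $R$.

(ii) The $c_i$ are the same for $P$ and $P'$, so $Z_m(P)Z_m(P')^{-1}=a_1\cdots a_m\,a_m'^{-1}\cdots a_1'^{-1}$. Now $a_m\equiv a'_m\bmod p^{j+2p^m}$. As before, the $m$-th term of this sequence differs from the preceding one by a multiple of $p^{j+2p^m-m}$, and $2p^m-m\geq3$.

(iii) Every $\gamma\in\Gamma_2$ is the value at $\pi$ of a unique matrix $1+u^{2e}H$, where $H$ has entries of degree less than $e$ in $(R\otimes W)[u]$. Then $P_\gamma=P(1+u^{2e}H)$ is a Kisin matrix with $P_\gamma(0)=P(0)$ and $P_\gamma(\pi)=P(\pi)\gamma$. If $\gamma\equiv\gamma'\bmod p^{j+2}$, then $P_\gamma\equiv P_{\gamma'}\bmod p^ju^{2e}$. By (ii), the map $\gamma\mapsto zZ(P_\gamma)^{-1}$ is a contraction of $\Gamma_2$. Take $P'=P_\gamma$ for its fixed point $\gamma$.
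\end{proof}

\subsection{The image of the period morphism}
Fix $n$ as in Lemma \ref{lemZ}(i).

\begin{defn}
Let $A$ be an $E$-algebra with an $\Ocal_E$-subalgebra $A^+$, and let $D$ be given by $b\in\GL_d(A\otimes K_0)$ and $\Fcal^1\subset(A\otimes K)^d$. An \emph{approximate lattice} for $D$ consists of $s\in\GL_d(A\otimes K_0)$, $z\in\GL_d(A\otimes K)$ and two matrices $P,P^*$ over $(A\otimes K_0)[u]$ of degree less than $3e$, such that:
\begin{itemize}
\item[(a)] $P(0)=s^{-1}b\phi(s)$, \ $PP^*\equiv E(u)\bmod u^{2e}E(u)$, \ and $\ker P(\pi)=zP(0)^{-1}s^{-1}\Fcal^1$;
\item[(b)] $P$ and $P^*$ have coefficients in $A^+\otimes W$, the matrix $Z_n(P)$ is invertible, and $zZ_n(P)^{-1}\in1+p^2\Mat_d(A^+\otimes\Ocal_K)$.
\end{itemize}
\end{defn}

\begin{proof}[Proof of Theorem $\ref{thmint}$]
We have seen that a family which is locally in the image of $\Pi$ lies in $\Dfrak_\nu^{\rm int}$. A family in $\Dfrak_\nu^{\rm int}(X)$ is weakly admissible at rigid points by Theorem \ref{kisin}, hence everywhere by Proposition \ref{propwa}. It remains to show that $D$ is in the image of $\Pi$ on an \'etale neighbourhood of any $x\in X^\wa$.

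\emph{Step 1: an approximate lattice exists over an algebraic closure $C$ of $k(x)$.}
The sentence ``every weakly admissible pair $(b,\Fcal^1)$ of type $\nu$ has an approximate lattice'' is of first order, with parameters in $\bar\Q_p$. By Robinson's theorem it is enough to prove it over $\bar\Q_p$. There, by Theorem \ref{kisin}, a change of basis $s$ turns the pair into $\Pi(P_1)$ for a Kisin matrix $P_1$ over some $\Ocal_F$. Let $P$ and $P^*$ be the remainders of $P_1$ and $P_1^*$ modulo the distinguished polynomial $u^{2e}E(u)$, and let $z=Z(P_1)$. Then (a) holds by \eqref{Pi}. The congruence in (a) shows that $PP^*$ is $E(u)$ times an invertible matrix of power series, so $P$ is a Kisin matrix. Now (b) follows from Lemma \ref{lemZ}(i) and (ii).

\emph{Step 2: spreading out.}
The approximate lattice is defined over a finite extension of $k(x)$. Lifting a minimal polynomial of this extension, we pass to an \'etale neighbourhood and assume that it is defined over $k(x)$. We lift it to the local ring $\Ocal=\Ocal_{X,x}$ so that (a) is preserved.

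Lift $s$ and $z$ arbitrarily. This determines $P(0)$ and the direct summand $\mathcal G=zP(0)^{-1}s^{-1}\Fcal^1$ of $(\Ocal\otimes K)^d$. Since
\[K_0[u]/(u^{2e}E(u))=K_0[u]/(u^{2e})\times K,\]
we may lift $P$ and $P^*$ separately modulo $u^{2e}$ and at $\pi$. Modulo $u^{2e}$, lift $P$ with the prescribed constant term and put $P^*=E(u)P^{-1}$. Lift $P(\pi)$ as a map on the projective module $(\Ocal\otimes K)^d/\mathcal G$. By Nakayama's lemma the lift is split injective, so $\ker P(\pi)=\mathcal G$. Finally lift $P^*(\pi)$ as a map with values in $\mathcal G$.

Condition (b) says that finitely many functions are invertible or bounded by $1$. So it holds on an affinoid neighbourhood $U$ of $x$, with $A^+=R$ a suitable ring of definition of $\Ocal(U)$, topologically of finite type over $\Ocal_E$.

\emph{Step 3: correction.}
As in Step 1, $P$ is a Kisin matrix over $R$. By (b) and Lemma \ref{lemZ}(i) we have $z\in\Gamma_2Z(P)$. Let $P'$ be as in Lemma \ref{lemZ}(iii). By \eqref{Pi} and (a),
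\[\Pi(P')=\big(s^{-1}b\phi(s)\phi,\ s^{-1}\Fcal^1\big)\cong D|_U,\]
and $\Spf R$ is a formal model of $U$.
\end{proof}

\begin{expl}\label{explopen}
This example, which is not used later, shows that open coverings do not suffice in Theorem \ref{thmint}. Let $K$ be unramified of degree $2$ and $\pi=p$. Let $\alpha=T-\zeta$, where $\zeta\in K\setminus\Q_p$ is a root of unity of order prime to $p$. On the locus $\alpha\phi(\alpha)\neq0$ in the closed unit disc over $\Q_p$ define
\[\Phi(e_1)=p\alpha e_2,\qquad\Phi(e_2)=\alpha^{-1}e_1+pe_2,\qquad\Fcal^1=\langle e_1\rangle.\]
Let $x$ be the rank two specialization of the Gauss point at which $|\alpha\phi(\alpha)|<1$. Put $F=\widehat{k(x)}$ and $S=F^+\otimes W$. Then $F\otimes K$ is a field. Its Gauss valuation ring $\Ocal'$ is preserved by $\phi$, and $p\Ocal'\subset S$. The matrix of $\Phi^2$ has entries in $p\Ocal'$, and $e_1$ is not an eigenvector. So proper submodules have $h=0$ and integral determinant. As $\det_F\Phi=\pm p^2$ and $h(D)=2$, we get $x\in X^\wa$.

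Suppose there is a Kisin lattice on an open neighbourhood of $x$. Then the fibre over $F$ is $\Pi(P)$ for a Kisin matrix over $F^+$. Put $L=P_0S^2$, so that $\Phi(L)\subset L$. The proof of Lemma \ref{lemZ}(i) gives $Z(P)\equiv1\bmod p$. Hence $L\cap\Fcal^1=P_0Z(P)^{-1}P^*(p)S^2$ is finitely generated and contained in $pS^2$, and so $\Phi(L\cap\Fcal^1)\subset pL$. For $0\neq\beta e_1\in L$ it follows that $w=\phi(\beta)\alpha e_2$ lies in $L$, and so does
\[\Phi(w)=\frac{\phi(\alpha)}{\alpha}\,\beta e_1+p\,\frac{\beta\phi(\alpha)}{\phi(\beta)\alpha}\,w.\]
The coefficient of $w$ lies in $p\Ocal'\subset S$. Thus $\phi(\alpha)/\alpha$ preserves $L\cap\Fcal^1$ and is integral over $S$. This is false, since its reduction modulo $p\Ocal'$ has a pole at $T=\zeta$.
\end{expl}

\section{Families of crystalline representations}

Now $\nu$ is arbitrary. Choose $h\geq0$ such that its weights lie in $[-h,h]$.

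\subsection{Period matrices}
Let $A$ be a Banach $E$-algebra, and let $D$ be given by $b$ and $g$ as in \eqref{frame}. Put $\Lambda=\nu(t)g\in\GL_d((A\otimes K)[t^{\pm1}])$. Then $\Fil^0(D_K\otimes B_\dR)$ is $\Lambda^{-1}(B_{\dR,A}^+)^d$, and Fontaine's functor is
\[V(D)=\{v\in B_A^d\mid b\phi(v)=v,\ \Lambda v\in(B_{\dR,A}^+)^d\}.\]
By Lemma \ref{lemreg}(i) its elements have entries in $t^{-h}B_A^+$. The same applies to the dual $D^\vee$. We write the elements of $V(D^\vee)$ as rows $w$; they satisfy $\phi(w)=wb$, and $w\Lambda^{-1}$ has entries in $B_{\dR,A}^+$. By Lemma \ref{lemreg}(iii), $wv\in A$ for $v\in V(D)$.

\begin{defn}
A \emph{period matrix} for $D$ is a matrix $M\in\GL_d(B_A)$ with $b\phi(M)=M$ and $\Lambda M\in\GL_d(B_{\dR,A}^+)$. For $D\in\Dfrak_\nu(X)$, let $X^\adm$ be the set of $x$ such that $D\otimes\widehat{k(x)}$ has a period matrix.
\end{defn}

\begin{lem}\label{lemperiod}
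{\rm (i)} A period matrix exists if and only if there are $v_1,\dots,v_d\in V(D)$ and $w_1,\dots,w_d\in V(D^\vee)$ with $\det(w_iv_j)\in A^\times$.\\
{\rm (ii)} If $M$ is a period matrix, then $V(D)=MA^d$. This is a continuous representation of $G_K$, and $D_\cris(V(D))=D$ as filtered $\phi$-modules.
\end{lem}
\begin{proof}
(i) Given $M$, take its columns and the rows of $M^{-1}$. Conversely, let $M$ have columns $v_j$ and $M'$ have rows $w_i$. Then $M'M=(M'\Lambda^{-1})(\Lambda M)$ is invertible over $A$, so $M$ is a period matrix.

(ii) For $v\in V(D)$ we have $M^{-1}v\in A^d$. The action is given by $\gamma\mapsto M^{-1}\gamma(M)$, which is continuous because $A$ is closed in $t^{-2h}B_A^+$. By (P1), both $M=b\phi(M)$ and $M^{-1}=\phi(M^{-1})b^{-1}$ have entries in $B_{\cris,A}$. So $M$ identifies $V(D)\otimes_AB_{\cris,A}$ with $B_{\cris,A}^d$, and the invariants are $D$. The $i$-th step of the induced filtration is $D_K\cap t^i\Lambda^{-1}(B_{\dR,A}^+)^d=\Fcal^i$.
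\end{proof}

\subsection{The admissible locus}

\begin{theo}\label{thmopen}
Let $D\in\Dfrak_\nu(X)$.\\
{\rm (i)} Every $x\in X^\adm$ has an affinoid neighbourhood over which $D$ has a period matrix. In particular $X^\adm$ is open.\\
{\rm (ii)} The formation of $X^\adm$ commutes with base change.\\
{\rm (iii)} We have $X^\adm\subset X^\wa$, and both sets have the same rigid points.
\end{theo}
\begin{proof}
We work in the situation \eqref{frame}. Consider the Banach spaces
\[H=(t^{-h}B^+)^d,\qquad Q=(E\otimes t^{-h}B_\dR^+)^d\big/\nu(t)^{-1}(E\otimes B_\dR^+)^d.\]
The second is a quotient of $\widetilde Q=(E\otimes t^{-h}B_\dR^+/t^hB_\dR^+)^d$. Then $V(D)$ is the kernel of
\[T:H_A\longrightarrow H_A\oplus Q_A,\qquad v\longmapsto(v-b\phi(v),\ gv).\]
This operator lies in the uncompleted tensor product $A\otimes_E\Lcal(H,H\oplus Q)$.

(i) Let $M$ be a period matrix over $F=\widehat{k(x)}$. Recall that $M$ and $M^{-1}$ have entries in $t^{-h}B_F^+$. Let $\sigma$ be a section as in Lemma \ref{lemreg}(ii) with $n=2h$, applied entrywise, and let $\tau:Q\to\widetilde Q$ be a continuous linear section. Define an operator $S:H_F\oplus Q_F\to(t^{-3h}B_F^+)^d$ by
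\[S(w,q)=M\,\sigma\big(M^{-1}w,\ M^{-1}g^{-1}\tau(q)\big).\]
As $b\phi(M)=M$, the vector $v=S(w,q)$ satisfies $v-b\phi(v)=w$. It is congruent to $g^{-1}\tau(q)$ modulo $M(B_{\dR,F}^+)^d=\Lambda^{-1}(B_{\dR,F}^+)^d$. In particular it has entries in $t^{-h}B_{\dR,F}^+$, so $v\in H_F$ by Lemma \ref{lemreg}(i). Since $H$ has a closed complement in $(t^{-3h}B^+)^d$, we may regard $S$ as an operator $H_F\oplus Q_F\to H_F$, and $T(x)S=1$.

The images of the rings $\Ocal(U)$, for affinoid neighbourhoods $U$ of $x$, have dense union in $F$. So for some $U$ there is $S'\in\Ocal(U)\otimes_E\Lcal(H\oplus Q,H)$ with $\|1-T(x)S'(x)\|<|p|$. Write $1-TS'$ as a finite sum $\sum a_i\otimes\theta_i$ with orthonormal $\theta_i$. Then $|a_i(x)|\leq|p|$, and after shrinking $U$ the functions $a_i/p$ are power bounded. Hence $1-TS'$ is topologically nilpotent and $TS'$ is invertible. The operator
\[1-S'(TS')^{-1}T\]
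has values in $\ker T$, and its specialization at $x$ is the identity on $\ker T(x)$. Apply it to sections near $x$ that approximate a given element of $\ker T(x)$. We find that every element of $V(D\otimes F)$ is a limit of values at $x$ of elements of $V(D|_{U'})$, for neighbourhoods $U'$ of $x$.

The same holds for $D^\vee$. Approximating the columns of $M$ and the rows of $M^{-1}$, we obtain $v_j\in V(D|_{U'})$ and $w_i\in V(D^\vee|_{U'})$ such that $\det(w_iv_j)$ does not vanish at $x$. It is a unit near $x$, and Lemma \ref{lemperiod}(i) applies.

(ii) Let $F\subset F'$ be the completed residue fields at $x$ and at a point mapping to $x$. A period matrix over $F$ is one over $F'$. Conversely, $F'$ is a Banach space of countable type over $F$, hence isomorphic to $F^m$ or to the space of null sequences \cite[2.8.2]{BGR}. Therefore $V(D\otimes F')$ is the closed $F'$-span of $V(D\otimes F)$, and likewise for $D^\vee$. If all determinants $\det(w_iv_j)$ vanish over $F$, then by multilinearity and continuity they vanish over $F'$. We conclude by Lemma \ref{lemperiod}(i).

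(iii) At a rigid point, a period matrix exists if and only if the fibre is $D_\cris$ of a crystalline representation: use Lemma \ref{lemperiod}(ii) in one direction, and the matrix of the comparison isomorphism in the other. By the theorem of Colmez and Fontaine this is equivalent to weak admissibility. Now apply Proposition \ref{propwa} to the open subspace $X^\adm$.
\end{proof}

Hence the families with $X^\adm=X$ form an open substack $\Dfrak_\nu^\adm$ of $\Dfrak_\nu^\wa$. For such a family, Lemma \ref{lemperiod}(ii) shows that $U\mapsto V(D|_U)$ is a family of crystalline representations $V(D)$, compatible with base change, and that $D_\cris(V(D))=D$.

\subsection{Universality of the admissible locus}
Let $\Ecal$ be a family of crystalline representations with Hodge--Tate weights $\nu$, and let $D=D_\cris(\Ecal)$. We have to find period matrices for $D$. This needs an argument, because the definition does not require the comparison map to be an isomorphism. We may assume that $X=\Spa A$, that $\Ecal=A^d$ with action $\rho$, and that $D$ is free over $A\otimes K_0$.

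\begin{lem}\label{lemfibre}
For every rigid point $y$ the map $D\otimes k(y)\to D_\cris(\Ecal\otimes k(y))$ is bijective. It identifies the filtrations for a Zariski dense set of $y$.
\end{lem}
\begin{proof}
Choose $m$ such that $D\subset U_A$, where $U=(t^{-m}B_\cris^+)^d$, and choose an orthonormal basis of $U$. For a finite $A$-module $L$ let $I(L)=(L\hot U)^{G_K}$, with the action twisted by $\rho$. Elements of $L\hot U$ are null sequences in $L$. The functor $I$ is left exact, and $I(A)=D$ is free of rank $r=fd$ over $A$.

Since $\dim_{k(y)}I(k(y))\leq r$, we can choose $r$ coordinates such that the resulting natural map $\ell:I(L)\to L^r$ is injective for $L=k(y)$. Let $\mfrak$ be the maximal ideal of $y$. By induction on the length, $\ell$ is injective for all $L$ killed by a power of $\mfrak$. For general $L$, an element of $\ker\ell$ thus has all its coordinates in $\bigcap_j\mfrak^jL$. By Krull's theorem, $\ell$ becomes injective after localizing at $\mfrak$.

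For $L=A$ this says that $a=\det(\ell:D\to A^r)$ is not a zero divisor in $A_\mfrak$. By left exactness, $D/aD\to I(A/a)$ is then injective after localizing at $\mfrak$. Taking $L=A/a$, we see that $\ell$ is injective on $(D/aD)_\mfrak$. Its determinant there is zero, so $A_\mfrak/a=0$. Thus $a$ is a unit at $y$, and $D\otimes k(y)\to I(k(y))$ is injective. The first claim follows by comparing dimensions.

The projective $A$-module $\gr^iD_K$ injects into $\C_p(i)_A^d$. As $A$ is noetherian, finitely many coordinates already give an injection into some $A^k$. An injection of free modules over an artinian local ring is split. So this map is split injective at the generic points of $\Spec A$, hence on a dense Zariski open set. At rigid points of this set, the map of the first claim is injective on graded pieces, and so it identifies the filtrations.
\end{proof}

In particular $\Phi$ is bijective, and $D\in\Dfrak_\nu(X)$.

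\begin{prop}\label{propuniv}
We have $X^\adm=X$, and the comparison map induces an isomorphism $V(D)\cong\Ecal$.
\end{prop}
\begin{proof}
We may assume \eqref{frame}. Let $N\in\Mat_d(B_A)$ be the matrix whose columns are the basis of $D$. Then
\[\phi(N)=Nb,\qquad\rho(\gamma)\gamma(N)=N\quad(\gamma\in G_K),\qquad N\Lambda^{-1}\in\Mat_d(B_{\dR,A}^+).\]
By Lemma \ref{lemfibre}, $N(y)$ is invertible at all rigid points, and $N(y)^{-1}$ is a period matrix for a Zariski dense set of them, which we call good.

In proving $X^\adm=X$ we use only these properties of $N$. By Theorem \ref{thmopen}(ii) we may therefore assume that $A$ is reduced, and enlarge $E$ so that some good point $y_0$ is $E$-rational. Put
\[\delta=\det N,\qquad\delta_0=\delta(y_0),\qquad\eta=\det\rho/\det\rho(y_0).\]
At good points the character $\eta$ is crystalline with Hodge--Tate weights zero, hence unramified. By density, $\eta$ is unramified.

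There is a unit $\omega\in A\hot W(\bar{\mathbb F}_p)[1/p]\subset B_A^+$ with $\eta(\gamma)\gamma(\omega)=\omega$ for all $\gamma$. Indeed, the closed subring $R\subset A$ generated by the values of $\eta$ is profinite. For each finite quotient $R'$ of $R$, the solutions in $(R'\otimes W(\bar{\mathbb F}_p))^\times$ form a finite set, which is non-empty by Lang's theorem, and we pass to the inverse limit.

Now $c=\delta/(\omega\delta_0)$ lies in $B_A^{G_K}=A\otimes K_0$. It is a unit at every rigid point, so it is a unit, and $N$ is invertible. Moreover
\[\det(N\Lambda^{-1})=c\,\omega\,\det(g)^{-1}\cdot\delta_0\det(\nu(t))^{-1}\]
is a unit of $B_{\dR,A}^+$, because $y_0$ is good. Thus $N^{-1}$ is a period matrix, and $X^\adm=X$.

We return to the original $A$. By Lemma \ref{lemreg}(iii), $v\mapsto Nv$ is a $G_K$-equivariant map $V(D)\to\Ecal$. Both sides are vector bundles of rank $d$, and the map is injective on the fibres at all rigid points. So it is an isomorphism.
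\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmmain}$]
By Lemma \ref{lemperiod}(ii) and Proposition \ref{propuniv}, the functors $V$ and $D_\cris$ are quasi-inverse equivalences between $\Dfrak_\nu^\adm(X)$ and the families of crystalline representations on $X$ with Hodge--Tate weights $\nu$. They commute with base change, since $V$ does. By Theorem \ref{thmopen}, $\Dfrak_\nu^\adm$ is an open substack of $\Dfrak_\nu^\wa$ with the same points over finite extensions of $E$. The last assertion follows from Theorem \ref{thmint}.
\end{proof}

\end{document}
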